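\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{observation}[lemma]{Observation}

\def\eps{\varepsilon}
\def\Si{\bm{\sigma}}
\def\Mu{\bm{\mu}}
\def\Sn{\mathfrak{S}}
\def\CCC{\mathcal{C}}
\def\SSS{\mathcal{S}}
\def\MMM{\mathcal{M}}
\def\HHH{\mathcal{H}}
\def\proba{\mathbb{P}}
\def\esper{\mathbb{E}}
\def\One{\bm{1}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\dens}{\widetilde{occ}}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Occ}{Occ}

\title[The Brownian limit of substitution-closed classes]
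{A short proof of the Brownian limit of substitution-closed permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot proved that, under a mild
condition on the simple permutations, a uniform permutation in a
substitution-closed class converges to a biased Brownian separable permuton.
We give a short and elementary proof of their theorem, including the formula
for the bias.

By inclusion-exclusion, the series counting the occurrences of a pattern is an
explicit function of the series $T$ of the class. The limit is read off a
single pole of this function, by expanding in powers of $T$ and averaging.
The proof uses no limit theorem for random trees, and neither the singular
behavior of $T$ nor the asymptotic number of permutations in the class.
\end{abstract}

\maketitle

\tableofcontents

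\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Universal}, which
describes a large uniform permutation in a \emph{substitution-closed class}.
We begin with the definitions needed to state it, mostly in the notation of
\cite{Universal}, and then compare our argument with the earlier ones.

\subsection{Patterns and permutons}

Let $\Sn_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, and write
$|\sigma|=n$ for $\sigma\in\Sn_n$. Given a nonempty set $I\subset[n]$, the
\emph{pattern} $\pat_I(\sigma)$ is the permutation whose entries are ordered
like $(\sigma(i))_{i\in I}$. We let $\occ(\pi,\sigma)$ be the number of sets
$I$ with $\pat_I(\sigma)=\pi$. For $\pi\in\Sn_k$ and $k\le n$, the
\emph{density} of $\pi$ in $\sigma$ is
$\dens(\pi,\sigma)=\occ(\pi,\sigma)/\binom nk$.

Permutation limits were introduced by Hoppen, Kohayakawa, Moreira, R\'ath and
Sampaio \cite{Permutons}; see \cite{Survey} for a survey. The limiting objects,
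called \emph{permutons}, are the probability measures on $[0,1]^2$ whose two
marginals are uniform. Under weak convergence they form a compact metrizable
space $\MMM$. A permutation $\sigma\in\Sn_n$ is represented by the permuton
$\mu_\sigma$ that spreads a mass $1/n$ uniformly on each square
$[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$.
For $\mu\in\MMM$ and $\pi\in\Sn_k$, we let $\dens(\pi,\mu)$ be the probability
that $k$ independent points of law $\mu$, read from left to right, have their
heights ordered like $\pi$. Ties have probability zero because the marginals
are uniform.

\subsection{Substitution-closed classes}

For $\theta\in\Sn_d$, the \emph{substitution}
$\theta[\sigma_1,\dots,\sigma_d]$ is the permutation obtained by inflating the
$i$-th point of the diagram of $\theta$ into a copy of the diagram of
$\sigma_i$, for each $i$. We call $\theta$ the \emph{skeleton} and the
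(nonempty) permutations $\sigma_i$ the \emph{blocks}. For $d\geq 2$ we write
$\oplus_d=12\cdots d$ and $\ominus_d=d\cdots21$. A permutation is
\emph{$\oplus$-indecomposable} if it is not of the form
$12[\sigma_1,\sigma_2]$, and \emph{$\ominus$-indecomposable} if it is not of
the form $21[\sigma_1,\sigma_2]$. A permutation of size $n>2$ is \emph{simple}
if the only nonempty intervals that it sends onto intervals are $[n]$ and the
singletons.

The following classical fact is the only structural result on permutations that
we use.

\begin{theorem}[Canonical decomposition, {\cite[Proposition 2]{AA05}}]
\label{thm:AA}
A permutation of size at least $2$ has exactly one expression
$\theta[\sigma_1,\dots,\sigma_d]$, with $d\ge2$, such that
\begin{itemize}
\item $\theta$ is simple, or
\item $\theta=\oplus_d$ and all blocks are $\oplus$-indecomposable, or
\item $\theta=\ominus_d$ and all blocks are $\ominus$-indecomposable.
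\end{itemize}
\end{theorem}

\begin{definition}
Let $\SSS$ be any set of simple permutations. The set $\langle\SSS\rangle$ is
defined by induction on the size. It contains the permutation $1$. It contains
a larger permutation if and only if, in the canonical decomposition, the
skeleton is monotone or lies in $\SSS$, and all blocks lie in
$\langle\SSS\rangle$. We set $\langle\SSS\rangle_n=\langle\SSS\rangle\cap\Sn_n$.
\end{definition}

Every substitution-closed permutation class containing $12$ and $21$ is of this
form. As in \cite{Universal}, we do not require $\langle\SSS\rangle$ to be
closed under taking patterns. The elements of $\langle\emptyset\rangle$ are the
\emph{separable} permutations.

\begin{observation}\label{obs:components}
Each permutation is, in a unique way, the $\oplus$-sum of a list of $m\ge1$
$\oplus$-indecomposable permutations, its \emph{$\oplus$-components}. It lies
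in $\langle\SSS\rangle$ if and only if all of them do. The list of components
of $\oplus_d[\sigma_1,\dots,\sigma_d]$ is the concatenation of the lists of
$\sigma_1,\dots,\sigma_d$. Hence this permutation lies in $\langle\SSS\rangle$
if and only if every $\sigma_i$ does. The same statements hold for $\ominus$.
\end{observation}

\subsection{The results: Universality}

A \emph{signed binary tree} is a rooted plane tree in which every internal node
has two children and a sign, $\oplus$ or $\ominus$. It encodes a permutation:
a leaf encodes $1$, and a tree whose two subtrees encode $\pi_1$ and $\pi_2$
encodes $12[\pi_1,\pi_2]$ or $21[\pi_1,\pi_2]$, according as its root has sign
$\oplus$ or $\ominus$. Set
\[
Q_\pi(x,y)=\sum_{\text{signed binary trees encoding }\pi}
x^{\#\oplus}\,y^{\#\ominus}.
\]
Thus $Q_1=1$ and, for $|\pi|\ge2$,
\begin{equation}\label{eq:Qrec}
Q_\pi=x\sum_{\pi=12[\pi_1,\pi_2]}Q_{\pi_1}Q_{\pi_2}
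+y\sum_{\pi=21[\pi_1,\pi_2]}Q_{\pi_1}Q_{\pi_2}.
\end{equation}
There are $\Cat_{k-1}=\frac1k\binom{2k-2}{k-1}$ unsigned binary trees with $k$
leaves, each with $k-1$ internal nodes. So $Q_\pi$ is homogeneous of degree
$k-1$ for $\pi\in\Sn_k$, and
\begin{equation}\label{eq:Qsum}
\sum_{\pi\in\Sn_k}Q_\pi(x,y)=\Cat_{k-1}\,(x+y)^{k-1}.
\end{equation}

\begin{definition}[{\cite[Definition 5.1]{Universal}}]\label{def:BSP}
For $p\in(0,1)$, the biased Brownian separable permuton $\Mu^{(p)}$ is the
random permuton such that
\[
\esper[\dens(\pi,\Mu^{(p)})]=\frac{Q_\pi(p,1-p)}{\Cat_{k-1}}
\qquad\text{for all $k\ge1$ and $\pi\in\Sn_k$.}
\]
\end{definition}

In \cite{Universal} the numerator is written
$N_\pi\,p^{r_+(\pi)}(1-p)^{r_-(\pi)}$. Maazoun \cite{Maazoun} constructed
$\Mu^{(p)}$ from a Brownian excursion. We do not need this construction: our
proof shows that $\Mu^{(p)}$ exists and is unique in law for the values of $p$
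that occur below.

Given $\SSS$ and a permutation $\eta$, set
\[
S(t)=\sum_{\alpha\in\SSS}t^{|\alpha|}=\sum_{d\ge4}s_dt^d,
\qquad
\Occ_\eta(t)=\sum_{\alpha\in\SSS}\occ(\eta,\alpha)\,t^{|\alpha|-|\eta|}.
\]
Let $R_S\in[0,+\infty]$ be the radius of convergence of $S$. Values at $R_S$
are understood as limits from the left. Our goal is the following statement,
which is \cite[Theorems 1.10 and 5.2]{Universal}.

\begin{theorem}[Main Theorem: the standard case]\label{thm:main}
Let $\SSS$ be a set of simple permutations satisfying
\begin{equation}\label{eq:H1}
R_S>0\qquad\text{and}\qquad S'(R_S)>\frac2{(1+R_S)^2}-1,\tag{H1}
\end{equation}
and let $\kappa$ be the unique solution in $(0,R_S)$ of
$S'(\kappa)=\frac2{(1+\kappa)^2}-1$. If $\Si_n$ is uniform in
$\langle\SSS\rangle_n$, then $\mu_{\Si_n}$ converges in distribution to
$\Mu^{(p)}$, where
\begin{equation}\label{eq:p}
p=\frac{(1+\kappa)^3\Occ_{12}(\kappa)+1}
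{(1+\kappa)^3\big(\Occ_{12}(\kappa)+\Occ_{21}(\kappa)\big)+2}.
\end{equation}
\end{theorem}

The point $\kappa$ is well defined: the function $2(1+t)^{-2}-1-S'(t)$ is
continuous and strictly decreasing on $[0,R_S)$, equals $1$ at $0$, and has a
negative limit at $R_S$ by \eqref{eq:H1}. Since $S'(\kappa)\ge0$, we have
$\kappa\le\sqrt2-1<1$.

The same method handles the boundary case below. It was obtained for
permutation classes in \cite[Theorem 1.1]{Decorated}, and under further
analytic assumptions in \cite[Theorem 7.8]{Universal}.

\begin{theorem}[The critical case with $S''(R_S)<\infty$]\label{thm:critical}
Assume that $0<R_S<\infty$, that $S'(R_S)=\frac2{(1+R_S)^2}-1$ and that
$S''(R_S)<\infty$. Then the conclusion of Theorem~\ref{thm:main} holds with
$\kappa=R_S$.
\end{theorem}

The article \cite{Universal} also contains separate results on a degenerate
regime, on a stable regime, and on the rate at which nonseparable patterns
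disappear. We do not revisit them.

\subsection{Earlier proofs}

The proofs known to us all go through the asymptotic study of a large tree with
marked leaves.
\begin{itemize}
\item Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{Separable} treated the
case $\SSS=\emptyset$ with limit theorems for conditioned Galton--Watson trees.
Stufler \cite{Stufler} recently gave a short argument for this case, also based
on a limit theorem for random trees.
\item Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{Universal}
proved Theorem~\ref{thm:main} by counting decomposition trees with marked
leaves. As two adjacent nodes cannot carry the same sign, this involves nine
auxiliary series. Their singular expansions are derived from an implicit
equation, and a transfer theorem concludes. The same authors extended this
method to classes with a finite specification \cite{Dichotomy}.
\item Borga, Bouvel, F\'eray and Stufler \cite{Decorated} found a probabilistic
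proof. They encode permutations by forests of decorated Galton--Watson trees,
isolate a giant tree through a result on Gibbs partitions, extend Aldous'
skeleton decomposition, and then recover the signs from the decorations.
\end{itemize}

\subsection{Outline of the proof}

Our argument is closest to that of \cite{Universal}, from which we take the
reduction to expected pattern densities and the series $\Occ_\eta$. Write
$\CCC=\langle\SSS\rangle$ and
\[
T(z)=\sum_{\sigma\in\CCC}z^{|\sigma|},\qquad
F_\pi(z)=\sum_{\sigma\in\CCC}\occ(\pi,\sigma)\,z^{|\sigma|-|\pi|}.
\]
For $\pi\in\Sn_k$ and $n\ge k$, we have
\begin{equation}\label{eq:ratio}
\esper[\dens(\pi,\Si_n)]=\frac{[z^{n-k}]F_\pi}{\binom nk\,[z^n]T}.
\end{equation}
We find the limit of this ratio without estimating its numerator or its
denominator.
\medskip

\noindent\textbf{Step 1: Enumeration.}
We give the weight $(-1)^d$ to the skeletons $\oplus_d$ and $\ominus_d$. This
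removes the indecomposability constraints of Theorem~\ref{thm:AA}. A single
recursion then gives $F_\pi(z)=f_\pi(T(z))$ for an explicit series $f_\pi(t)$.
\medskip

\noindent\textbf{Step 2: One pole.}
In the disk $|t|\le\kappa$, the only possible singularity of $f_\pi$ is a pole
at $\kappa$, of order at most $2k-1$. At this order the recursion of Step~1
reduces to \eqref{eq:Qrec}. This gives the limit of
$[t^j]f_\pi\big/\sum_{\rho\in\Sn_k}[t^j]f_\rho$ as $j\to\infty$.
\medskip

\noindent\textbf{Step 3: Averaging.}
The ratio \eqref{eq:ratio} is a linear combination of the numbers $[t^j]f_\pi$,
with nonnegative weights that are the same for all $\pi\in\Sn_k$. A crude
counting bound shows that each weight tends to $0$. As the densities sum to
$1$, the ratio has the limit found in Step~2.
\medskip

Several ingredients are classical. The signs of Step~1 are implicit in the
equation $T=z+2T^2/(1+T)+S(T)$, which goes back to Albert, Atkinson and Klazar
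\cite{AAK} for the class of all permutations; see also \cite{AA05}. The
coefficient estimate of Step~2 is standard, see \cite[Chapter IV]{FS}, and
Step~3 is an instance of Toeplitz's averaging argument
\cite[Chapter III]{Hardy}. What we believe to be new is the use of the signs to
count patterns, and the passage to the variable $t$ in place of any asymptotic
analysis in $z$.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:permutons} proves the convergence criterion for random
permutons.
\item Section~\ref{sec:enum} carries out Step~1.
\item Section~\ref{sec:standard} carries out Steps~2 and~3, and completes the
proof of Theorem~\ref{thm:main}.
\item Section~\ref{sec:critical}, which is not needed for the main theorem,
proves Theorem~\ref{thm:critical}.
\end{itemize}

\section{Convergence of random permutons}\label{sec:permutons}

The next criterion is part of \cite[Theorem 2.5]{Universal}. We include a proof
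for completeness and claim no novelty for it. It is the Stone--Weierstrass
argument used for graph limits by Diaconis and Janson \cite{DJ}, combined with
facts from \cite{Permutons} that we prove as in \cite[Section 2]{Survey}.

\begin{proposition}[Expected densities suffice]\label{prop:criterion}
Let $\Si_n$ be a random element of $\Sn_n$ for each $n$. Assume that
$\esper[\dens(\pi,\Si_n)]$ has a limit $q_\pi$ for every $\pi$. Then there is a
random permuton $\Mu$, unique in law, with $\esper[\dens(\pi,\Mu)]=q_\pi$ for
all $\pi$, and $\mu_{\Si_n}$ converges to $\Mu$ in distribution.
\end{proposition}

\begin{proof}
Let $V$ be the real linear span of the functions $\dens(\pi,\cdot)$ on $\MMM$.
It contains the constant $\dens(1,\cdot)=1$. Its elements are continuous.
Indeed, $\mu_n\to\mu$ implies $\mu_n^{\otimes k}\to\mu^{\otimes k}$, and the
boundary of the event that $k$ points form $\pi$ consists of configurations
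with a tie, so it is $\mu^{\otimes k}$-negligible.

Take $m$ independent points $(\bm x_i,\bm y_i)$ of law $\mu$. By
exchangeability, the probability that the $\bm x_i$ and the $\bm y_i$ come in
two prescribed orders is $\dens(\pi,\mu)/m!$, for a pattern $\pi$ determined by
these orders. Hence the probability of any event depending only on the two
orders is, as a function of $\mu$, an element of $V$. Using two disjoint groups
of points, we see that $V$ is closed under products. Moreover $V$ contains the
moments
\[
\int x^ry^s\,d\mu=\proba\big(\bm x_1,\dots,\bm x_r<\bm x_0\ \text{ and }\
\bm y_{r+1},\dots,\bm y_{r+s}<\bm y_0\big),
\]
where the equality follows by conditioning on $(\bm x_0,\bm y_0)$. Since moments
determine $\mu$, the algebra $V$ separates points. By the Stone--Weierstrass
theorem it is dense in $C(\MMM)$.

Now let $\sigma\in\Sn_n$ and $\pi\in\Sn_k$, with $k\le n$. With probability at
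least $1-\binom k2/n$, $k$ independent points of law $\mu_\sigma$ fall in
distinct squares, and conditionally on this the set of these squares is
uniform. Thus $|\dens(\pi,\mu_\sigma)-\dens(\pi,\sigma)|\le\binom k2/n$, and
$\esper[\dens(\pi,\mu_{\Si_n})]\to q_\pi$. It follows that
$\esper[\varphi(\mu_{\Si_n})]$ converges for all $\varphi\in V$, hence by
density for all $\varphi\in C(\MMM)$. The limit is a positive linear form
sending $1$ to $1$. By the Riesz representation theorem it equals
$\esper[\varphi(\Mu)]$ for a random permuton $\Mu$. Uniqueness in law also
follows from the density of $V$.
\end{proof}

\section{Exact enumeration of pattern occurrences}\label{sec:enum}

In this section $\SSS$ is arbitrary, $\CCC=\langle\SSS\rangle$, and all series
are formal.

\subsection{A signed decomposition}

Define the weight of a permutation $\theta$ by
\[
w(\theta)=\begin{cases}
1&\text{if }\theta\in\SSS,\\
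(-1)^d&\text{if $\theta=\oplus_d$ or $\theta=\ominus_d$, with $d\ge2$},\\
0&\text{otherwise (in particular if $\theta=1$).}
\end{cases}
\]

\begin{lemma}[Decomposition with unconstrained blocks]\label{lem:signed}
For every permutation $\sigma$,
\begin{equation}\label{eq:signed}
\One_{\sigma\in\CCC}=\One_{\sigma=1}+
\sum_{\substack{\sigma=\theta[\sigma_1,\dots,\sigma_d]\\
\sigma_1,\dots,\sigma_d\in\CCC}}w(\theta),
\end{equation}
where the sum runs over all expressions of $\sigma$ as a substitution with
blocks in $\CCC$, canonical or not.
\end{lemma}

\begin{proof}
The case $\sigma=1$ is clear, so let $|\sigma|\ge2$. An expression with a simple
skeleton is canonical. An expression with an increasing (resp.\ decreasing)
skeleton of size at least $2$ becomes canonical, with a skeleton of the same
kind, when its blocks are split into components. By Theorem~\ref{thm:AA},
exactly one of these three kinds of skeleton occurs for $\sigma$.

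In the simple case there is only one such expression. It contributes $1$ if its
skeleton is in $\SSS$ and its blocks are in $\CCC$, that is if $\sigma\in\CCC$,
and it contributes $0$ otherwise.

In the increasing case, let $m\ge2$ be the number of $\oplus$-components of
$\sigma$. The expressions with skeleton $\oplus_d$ correspond to the
$\binom{m-1}{d-1}$ ways to cut the list of components into $d$ nonempty runs. By
Observation~\ref{obs:components}, the blocks of such an expression all lie in
$\CCC$ if and only if $\sigma$ does. The result follows from
\[
\sum_{d=2}^m(-1)^d\binom{m-1}{d-1}=1-(1-1)^{m-1}=1.
\]
The decreasing case is identical.
\end{proof}

\subsection{Generating functions of pattern occurrences}

The signed analogue of $\Occ_\eta$ is
\[
W_\eta(t)=\sum_\theta w(\theta)\occ(\eta,\theta)\,t^{|\theta|-|\eta|}.
\]
We also set $D=1-W_1$. From $\sum_{d\ge2}(-1)^d\,d\,t^{d-1}=1-(1+t)^{-2}$ and
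$\sum_{d\ge2}(-1)^d\binom d2t^{d-2}=(1+t)^{-3}$, we get
\begin{gather}
D(t)=\frac2{(1+t)^2}-1-S'(t),\label{eq:D}\\
W_{12}(t)=\Occ_{12}(t)+\frac1{(1+t)^3},\qquad
W_{21}(t)=\Occ_{21}(t)+\frac1{(1+t)^3}.\label{eq:W2}
\end{gather}
For a general $\eta\in\Sn_r$, we only need the obvious bound
\begin{equation}\label{eq:Wbound}
\big|[t^{d-r}]W_\eta\big|\le(s_d+2)\binom dr.
\end{equation}

Since $D(0)=1$, we can define series $f_\pi(t)$ by induction on $|\pi|$:
\begin{equation}\label{eq:frec}
f_1=\frac1D,\qquad
f_\pi=\frac1D\sum_{\substack{\pi=\eta[\pi_1,\dots,\pi_r]\\ r\ge2}}
W_\eta\,f_{\pi_1}\cdots f_{\pi_r}\quad\text{for }|\pi|\ge2.
\end{equation}
Here and below, the skeleton $\eta$ and the blocks $\pi_\ell$ are arbitrary
permutations.

\begin{proposition}[Pattern series as functions of $T$]\label{prop:exact}
For every permutation $\pi$, we have $F_\pi(z)=f_\pi(T(z))$.
\end{proposition}

\begin{proof}
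Let $\sigma=\theta[\sigma_1,\dots,\sigma_d]$. A nonempty set $I$ of positions
of $\sigma$ meets some blocks, of indices $i_1<\dots<i_r$, and induces patterns
$\pi_1,\dots,\pi_r$ in them. Then $\pat_I(\sigma)=\eta[\pi_1,\dots,\pi_r]$ with
$\eta=\pat_{\{i_1,\dots,i_r\}}(\theta)$. Therefore
\[
\occ(\pi,\sigma)=
\sum_{\substack{\pi=\eta[\pi_1,\dots,\pi_r]\\ r\ge1}}\
\sum_{\substack{i_1<\dots<i_r\\ \pat_{\{i_1,\dots,i_r\}}(\theta)=\eta}}\
\prod_{\ell=1}^r\occ(\pi_\ell,\sigma_{i_\ell}).
\]
Multiply \eqref{eq:signed} by $\occ(\pi,\sigma)z^{|\sigma|-|\pi|}$, sum over all
$\sigma$, and insert this formula. Each power of $z$ receives finitely many
terms. The blocks now range independently over $\CCC$. The block of index
$i_\ell$ contributes $F_{\pi_\ell}$, each of the $d-r$ other blocks contributes
$T$, and there are $\occ(\eta,\theta)$ choices for the indices. Summing over
$\theta$ with the weight $w(\theta)$, we obtain
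\[
F_\pi=\One_{\pi=1}+
\sum_{\substack{\pi=\eta[\pi_1,\dots,\pi_r]\\ r\ge1}}
W_\eta(T)\,F_{\pi_1}\cdots F_{\pi_r}.
\]
The only term with $r=1$ is $W_1(T)F_\pi$. Moving it to the left and dividing by
$D(T)$ gives the recursion \eqref{eq:frec} with $t$ replaced by $T$. We conclude
by induction on $|\pi|$.
\end{proof}

\begin{example}
We have $T'=F_1=1/D(T)$ and $F_{12}=W_{12}(T)\,(T')^3$. For $\SSS=\emptyset$,
where $T=z+2z^2+6z^3+22z^4+\cdots$, this gives
$F_{12}=\big(T'/(1+T)\big)^3=1+9z+66z^2+\cdots$. As expected from symmetry,
$66=\frac12\binom42\cdot22$.
\end{example}

\section{Asymptotic analysis: The standard case}\label{sec:standard}

\subsection{Coefficients of the series \texorpdfstring{$f_\pi$}{f}}

In this subsection we assume \eqref{eq:H1}. Let $\HHH$ be the ring of power
series whose radius of convergence is larger than $\kappa$. Since
$\kappa<\min(R_S,1)$, the bound \eqref{eq:Wbound} shows that $D$ and all the
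$W_\eta$ belong to $\HHH$. We set
\[
a_+=W_{12}(\kappa),\qquad a_-=W_{21}(\kappa).
\]
By \eqref{eq:W2} these numbers are positive, and \eqref{eq:p} reads
$p=a_+/(a_++a_-)$.

\begin{lemma}\label{lem:pole}
The series $H(t)=(1-t/\kappa)/D(t)$ belongs to $\HHH$, and $H(\kappa)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, we have $D(\kappa)=0$ and
$D'(\kappa)=-4(1+\kappa)^{-3}-S''(\kappa)<0$. If $t$ is a complex number with
$|t|\le\kappa$ and $t\ne\kappa$, then $0<|1+t|<1+\kappa$, so that
\[
\Big|\frac2{(1+t)^2}\Big|>\frac2{(1+\kappa)^2}=1+S'(\kappa)\ge|1+S'(t)|
\]
and $D(t)\neq0$. Hence $H$ is holomorphic in a neighborhood of the closed disk
$|t|\le\kappa$, with $H(\kappa)=-1/(\kappa D'(\kappa))>0$.
\end{proof}

\begin{proposition}[Asymptotics in the variable $t$]\label{prop:coeff}
There is a constant $A>0$ such that, for all $k\ge1$ and $\pi\in\Sn_k$, as
$j\to\infty$,
\begin{equation}\label{eq:coeff}
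\kappa^j\,[t^j]f_\pi=
\big(Q_\pi(a_+,a_-)+o(1)\big)\,A^{2k-1}\binom{j+2k-2}{2k-2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $P_\pi=D^{2|\pi|-1}f_\pi$. If $\pi=\eta[\pi_1,\dots,\pi_r]$ has size $k$,
then $\sum_\ell(2|\pi_\ell|-1)=2k-r$. So \eqref{eq:frec} becomes
\[
P_1=1,\qquad
P_\pi=\sum_{\substack{\pi=\eta[\pi_1,\dots,\pi_r]\\ r\ge2}}
D^{r-2}\,W_\eta\,P_{\pi_1}\cdots P_{\pi_r}.
\]
By induction, $P_\pi\in\HHH$. At $t=\kappa$ the terms with $r\ge3$ vanish, and
what remains is the recursion \eqref{eq:Qrec} with $(x,y)=(a_+,a_-)$. Thus
$P_\pi(\kappa)=Q_\pi(a_+,a_-)$.

Let $m=2k-2$ and $h=P_\pi H^{2k-1}=\sum_ih_it^i$. Then $h\in\HHH$ and
$f_\pi=h\cdot(1-t/\kappa)^{-m-1}$. Consequently
\[
\frac{\kappa^j\,[t^j]f_\pi}{\binom{j+m}m}
=\sum_{i=0}^jh_i\kappa^i\,\frac{\binom{j-i+m}m}{\binom{j+m}m}
\xrightarrow[j\to\infty]{}h(\kappa)=Q_\pi(a_+,a_-)\,H(\kappa)^{2k-1}.
\]
This is dominated convergence: the quotients of binomial coefficients lie in
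$[0,1]$ and tend to $1$, and $\sum_i|h_i|\kappa^i<\infty$. We take
$A=H(\kappa)$.
\end{proof}

\subsection{From coefficients to pattern densities}

The next two statements hold for every set $\SSS$. We write $g\preceq h$ when
each coefficient of the series $g$ is at most the corresponding coefficient
of $h$.

\begin{lemma}\label{lem:crude}
For all $k\ge1$ and $j\ge0$, we have $z^kT^j\preceq2^j\,T$.
\end{lemma}

\begin{proof}
Let $U$ be the generating series of the $\oplus$-indecomposable elements of
$\CCC$. By Observation~\ref{obs:components}, $T=\sum_{m\ge1}U^m$, that is
$U=T/(1+T)$. By the same argument, $T/(1+T)$ also counts the
$\ominus$-indecomposable elements of $\CCC$. Every permutation is indecomposable
in at least one of the two senses, so $T\preceq2U$. As $z\preceq U$, we get
$z^kT^j\preceq2^jU^{k+j}\preceq2^jT$.
\end{proof}

\begin{proposition}[Averaging]\label{prop:average}
Fix $k\ge1$. Assume that there are positive numbers $(b_j)_{j\ge0}$ such that
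$[t^j]f_\pi/b_j$ has a finite limit $c_\pi$ for every $\pi\in\Sn_k$, and that
$c=\sum_{\pi\in\Sn_k}c_\pi$ is positive. If $\Si_n$ is uniform in
$\langle\SSS\rangle_n$, then
\[
\esper[\dens(\pi,\Si_n)]\xrightarrow[n\to\infty]{}\frac{c_\pi}c
\qquad\text{for every }\pi\in\Sn_k.
\]
\end{proposition}

\begin{proof}
For $n\ge k$, define
\[
\omega_{n,j}=\frac{b_j\,[z^{n-k}]T^j}{\binom nk\,[z^n]T}\ge0,
\qquad\Omega_n=\sum_{j\ge0}\omega_{n,j}.
\]
The sum is finite, since $\omega_{n,j}=0$ for $j>n-k$. By Lemma~\ref{lem:crude}
we have $\omega_{n,j}\le2^jb_j/\binom nk$, so $\omega_{n,j}\to0$ as
$n\to\infty$ for each fixed $j$.

Write $[t^j]f_\pi=(c_\pi+\eps_{\pi,j})\,b_j$, where $\eps_{\pi,j}\to0$ as
$j\to\infty$. By \eqref{eq:ratio} and Proposition~\ref{prop:exact},
$\esper[\dens(\pi,\Si_n)]=\sum_j(c_\pi+\eps_{\pi,j})\,\omega_{n,j}$. Hence, for
every $J$,
\[
\big|\esper[\dens(\pi,\Si_n)]-c_\pi\Omega_n\big|
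\le\sum_{j<J}|\eps_{\pi,j}|\,\omega_{n,j}+\Omega_n\sup_{j\ge J}|\eps_{\pi,j}|.
\]
Dividing by $1+\Omega_n$, and letting first $n$ and then $J$ tend to infinity,
we find
\begin{equation}\label{eq:average}
\esper[\dens(\pi,\Si_n)]=c_\pi\Omega_n+o(1+\Omega_n).
\end{equation}
The densities of the patterns of size $k$ sum to $1$, so
$1=c\,\Omega_n+o(1+\Omega_n)$. Since $c>0$, this forces $\Omega_n\to1/c$, and
\eqref{eq:average} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge1$. By \eqref{eq:coeff}, Proposition~\ref{prop:average} applies with
$b_j=A^{2k-1}\binom{j+2k-2}{2k-2}\kappa^{-j}$ and $c_\pi=Q_\pi(a_+,a_-)$. By
\eqref{eq:Qsum}, $c=\Cat_{k-1}(a_++a_-)^{k-1}>0$. Using the homogeneity of
$Q_\pi$, we obtain for every $\pi\in\Sn_k$
\[
\esper[\dens(\pi,\Si_n)]\xrightarrow[n\to\infty]{}
\frac{Q_\pi(a_+,a_-)}{\Cat_{k-1}(a_++a_-)^{k-1}}
=\frac{Q_\pi(p,1-p)}{\Cat_{k-1}}.
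\]
By Proposition~\ref{prop:criterion} and Definition~\ref{def:BSP},
$\mu_{\Si_n}$ converges in distribution to $\Mu^{(p)}$.
\end{proof}

\section{Asymptotic analysis: The critical case with
\texorpdfstring{$S''(R_S)<\infty$}{finite second derivative}}
\label{sec:critical}

Condition \eqref{eq:H1} was used only to obtain \eqref{eq:coeff}. In the
critical case, Lemma~\ref{lem:pole} is replaced by the following classical
result of Erd\H{o}s, Feller and Pollard.

\begin{theorem}[Renewal theorem, \cite{EFP}]\label{thm:renewal}
Let $(q_i)_{i\ge1}$ be a probability distribution with $q_1>0$ and finite mean
$M$. Then $[x^j]\big(1-\sum_iq_ix^i\big)^{-1}\to1/M$ as $j\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $\kappa=R_S$. As before $\kappa\le\sqrt2-1$, so the assumption
$S''(\kappa)<\infty$ gives
\begin{equation}\label{eq:secondmoment}
\sum_dd^2(s_d+2)\kappa^d<\infty.
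\end{equation}
In particular $a_+=W_{12}(\kappa)$ and $a_-=W_{21}(\kappa)$ are finite and
positive. It is enough to prove \eqref{eq:coeff}, since the proof of
Theorem~\ref{thm:main} then applies unchanged.

For a series $g$, set $\hat g_j=\kappa^j[t^j]g$. Given an integer $m\ge1$ and a
real $c$, possibly zero, say that $g$ has \emph{type} $(m,c)$ if
$\hat g_j=(c+o(1))\binom{j+m-1}{m-1}$. If $g$ has type $(m,c)$, then $gh$ has
type
\begin{enumerate}
\item[(i)] $(m+m',cc')$, if $h$ has type $(m',c')$;
\item[(ii)] $(m,c\,h(\kappa))$, if $\sum_i|\hat h_i|<\infty$;
\item[(iii)] $(m+s,0)$, if $\sum_{i\le j}|\hat h_i|=o(j^s)$ for an integer
$s\ge1$.
\end{enumerate}
Rule (i) follows from the identity
$\sum_{i=0}^j\binom{i+m-1}{m-1}\binom{j-i+m'-1}{m'-1}=\binom{j+m+m'-1}{m+m'-1}$,
because the terms in which $i$ or $j-i$ stays bounded are $o(j^{m+m'-1})$. Rule
(ii) is dominated convergence, as in Proposition~\ref{prop:coeff}. Rule (iii)
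holds because $\max_{i\le j}|\hat g_i|=\mathcal O(j^{m-1})$.

By \eqref{eq:D}, we have $f_1=(1+t)^2/(1-G)$ with
$G(t)=(1+t)^2(1+S'(t))-1$. The series $G$ has nonnegative coefficients, and
$G(0)=0$, $G'(0)=2$, $G(\kappa)=1$, $G'(\kappa)<\infty$. We apply
Theorem~\ref{thm:renewal} with $q_i=\hat G_i$, and then rule (ii). This shows
that $f_1$ has type $(1,A)$, where $A=(1+\kappa)^2/(\kappa G'(\kappa))>0$.

Next, let $\eta\in\Sn_r$ with $r\ge2$. By \eqref{eq:Wbound},
$|[t^{d-r}]W_\eta|\le d^{r-2}\cdot d^2(s_d+2)$. In view of
\eqref{eq:secondmoment}, $W_\eta$ satisfies the condition of rule (ii) when
$r=2$. When $r\ge3$, it satisfies the condition of rule (iii) with $s=r-2$, by
dominated convergence.

We now show by induction on $k=|\pi|$ that $f_\pi$ has type
$\big(2k-1,A^{2k-1}Q_\pi(a_+,a_-)\big)$, which is \eqref{eq:coeff}. The case
$k=1$ has been treated. For $k\ge2$, consider a term
$W_\eta\cdot f_1f_{\pi_1}\cdots f_{\pi_r}$ of \eqref{eq:frec}. By rule (i), the
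product $f_1f_{\pi_1}\cdots f_{\pi_r}$ has type
\[
\Big(2k-r+1,\ A^{2k-r+1}\prod_{\ell=1}^rQ_{\pi_\ell}(a_+,a_-)\Big).
\]
If $r\ge3$, multiplication by $W_\eta$ gives the type $(2k-1,0)$. If $r=2$, it
multiplies the constant by $a_+$ for $\eta=12$ and by $a_-$ for $\eta=21$.
Summing the terms and using \eqref{eq:Qrec} completes the induction.
\end{proof}

\end{document}
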